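\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\y}{\mathbf y}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sH}{\mathsf H}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}(d)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\title{Regularity and strong ellipticity of the homogenized energy of\\ nonlinearly elastic, long-range correlated composites}
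\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinearly elastic composites in dimension $d\ge2$ whose material law depends on a microstructure with finite range of dependence and on a Gaussian field with correlations of order $|x|^{-\beta}$, where $\beta>0$ is small. Under a non-degeneracy condition on the effective moduli of linear elasticity, we prove that the homogenized stored energy is $C^2$ and strongly rank-one convex in a neighborhood of the rotations, and $C^3$ in this neighborhood away from the rotations. The medium varies in all directions, the microstructure need only be measurable, and the Gaussian field may be arbitrarily weak. The proof does not exclude local buckling. It shows that the disorder smooths out its effect on the energy. We also identify the leading term of the error of the representative volume element method.
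\end{abstract}

\tableofcontents

\section{Introduction}

Let $W(x,F)$ be the stored energy function of a hyperelastic composite, with $x\mapsto W(x,\cdot)$ periodic, or stationary and ergodic. Under $p$-growth conditions the composite behaves on large scales, in the sense of $\Gamma$-convergence, like a homogeneous body whose stored energy is given by the \emph{multi-cell formula}
\begin{equation}\label{eq:cell}
W_{\hom}(F)=\lim_{L\to\infty}W_{\hom,L}(F),\qquad W_{\hom,L}(F)=\inf_{\varphi\in W^{1,p}_0(\Box_L;\R^d)}\fint_{\Box_L}W(x,F+\nabla\varphi)\,dx,
\end{equation}
where $\Box_L=(0,L)^d$; see \cite{Bra85,Mul87,MM94}. The formula is a limit of non-convex minimization problems, and it does not reveal whether the effective material has tangent moduli or whether its equilibrium equations are elliptic. Neukamm, Sch\"affner and Varga \cite{NSV} single out two questions:
\begin{itemize}
\item[(Q1)] Is $W_{\hom}$ of class $C^2$, at least close to $\SO$?
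\item[(Q2)] How accurately can $W_{\hom}$ and its first two derivatives be computed from finite samples?
\end{itemize}
They answer both for random laminates, that is, for media that vary in one direction. Here we treat Gaussian media that vary in all $d$ directions and have slowly decaying correlations. The results are as follows.
\begin{itemize}
\item (Regularity and ellipticity, Theorem~\ref{T:1}). If the correlations are of order $|x|^{-\beta}$ with $0<\beta\le\beta_0$, and the linear effective moduli depend on the Gaussian parameter in a non-degenerate way, then $W_{\hom}$ is $C^2$ and strongly rank-one convex near $\SO$. It is $C^3$ there except possibly on $\SO$. This holds although $W$ itself need not be differentiable.
\item (Representative volume elements, Theorem~\ref{T:2}). Up to an error of order $L^{-\beta}$, the difference $W_{\hom,L}(F)-W_{\hom}(F)$ is a linear function of the spatial average of the Gaussian field.
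\end{itemize}
We first place these results in the literature.
\smallskip

\emph{Convex integrands.} For uniformly convex $C^2$ integrands of quadratic growth, $W_{\hom}$ is $C^2$ by \cite{GMT93}. Higher regularity and error estimates in the random case are proved in \cite{AFK20,FN21,CG23}. These arguments differentiate the corrector with respect to $F$, so the regularity of $W_{\hom}$ is inherited from $W$.
\smallskip

\emph{Nonlinear elasticity.} Buckling destroys the single-cell formula at large strains \cite{Mul87}. At the identity, $W_{\hom}$ has a second-order expansion given by homogenized linear elasticity \cite{MN11,GN11}, but this gives no regularity at nearby points. Neukamm and Sch\"affner \cite{NS18,NS19} obtained regularity near $\SO$ for periodic composites with a regular microstructure. They add a null Lagrangian to $W$, following \cite{FT02,CDKM06}, and match the sum near $\SO$ by a convex lower bound. An $L^\infty$ bound on the gradient of the convex corrector then keeps the deformation gradient in the matching region. For random laminates the same bound follows from an ordinary differential equation \cite{NSV}.
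\smallskip

\emph{General random composites.} As explained in \cite{NSV}, no such $L^\infty$ bound can be expected in a general random medium. However small the load, one has to allow for rare regions in which the strain is of order one and the material switches between competing states. Each switch can create a kink in $W_{\hom,L}$. To our knowledge, (Q1) has not been answered positively for any class of mixing composites that vary in all directions, apart from energies that are convex up to a null Lagrangian.
\smallskip

\emph{Smoothing by disorder.} We do not try to prevent these instabilities. The medium outside a cube of side $R$ exerts a random, almost constant strain on the cube, of relative size $s=R^{-\beta/2}$. The expected energy of the cube is therefore smooth in $F$ on the scale $s$. This yields $C^2$ regularity if one can approximate $W_{\hom}$ by such a local energy with an error much smaller than $s^2$. Affine boundary data produce an error of order $s^2$, which is not enough. We use as boundary data the Gaussian field predicted by a quadratic approximation $P$ of the homogenized energy, and prove two implications:
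\begin{itemize}
\item If $P$ approximates the homogenized energy down to strain increments of size $s$, then the Dirichlet and Neumann energies with these data differ by at most $s^{7/2}$.
\item If they differ by at most $s^{7/2}$, then some quadratic polynomial approximates the homogenized energy down to increments of size $s/2$.
\end{itemize}
Linear elasticity provides the start of the resulting iteration.

The subadditive quantities in the first implication, the control of their gap by their increments, and the multiscale Poincar\'e argument come from the convex theory of Armstrong and Smart \cite{AS16} and Armstrong, Kuusi and Mourrat \cite{AKM19}. The main additional ingredient is Lemma~\ref{L:convex}, in which compactly supported Cameron--Martin shifts take the place of convexity. Our boundary data are motivated by the linear theory of strongly correlated Gaussian media \cite{GNO21,DFG22}, where fluctuations are to leading order linear in the Gaussian field. That quenched disorder can remove singularities of a free energy is familiar from the work of Aizenman and Wehr \cite{AW90}; see also \cite{DHP}.
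\smallskip

\emph{Limitations.} The threshold $\beta_0$ is small and we do not compute it. Media with only short-range correlations are not covered, although arbitrarily small perturbations of them are (Remark~\ref{R:generic}). In contrast to \cite{NSV}, we assume $p$-growth from above and obtain no corrector representation.
\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{S:2} contains the hypotheses and the two theorems. Sections~\ref{S:3} and~\ref{S:4} provide the deterministic and the stochastic tools. The theorems are proved in Sections~\ref{S:5} and~\ref{S:6}. The appendix treats the linearized problem.
\medskip

\noindent\textbf{Notation.}
\begin{itemize}
\item $Q_n=(0,2^n)^d$. Dyadic cubes are the translates of $Q_i$ by $2^i\Z^d$, $i\ge0$. We write $\av_{i,n}Y$ for the mean of $Y(Q)$ over the dyadic cubes $Q\subset Q_n$ of side $2^i$.
\item $U_\delta=\{F:\dist(F,\SO)<\delta\}$, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$.
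\item Constants $C$ depend only on the parameters $\alpha,p,d$ below. The constants in $\lesssim$ and $O(\cdot)$ may also depend on the law of the medium and on the set $\mathcal S$ in Theorem~\ref{T:1}. They never depend on the strain or on the length scale.
\end{itemize}

\section{Setting and main results}\label{S:2}

Let $d\ge2$ and $m\ge1$. The material law depends on a parameter $\xi\in\R^m$.

\begin{definition}\label{D:W}
For $\alpha\in(0,1]$ and $p\ge2$, let $\mathcal W^p_\alpha$ be the set of continuous functions $W:\R^m\times\R^{d\times d}\to\R$ with the following properties, where $\mathsf d(F)=\dist^2(F,\SO)+\dist^p(F,\SO)$.
\begin{enumerate}[label=(W\arabic*)]
\item $W(\xi,RF)=W(\xi,F)$ for $R\in\SO$.
\item $\alpha\mathsf d(F)\le W(\xi,F)\le\frac1\alpha\mathsf d(F)$ and $|W(\xi,F)-W(\xi',F)|\le\frac1\alpha|\xi-\xi'|\mathsf d(F)$.
\item $W(\xi,F+G)+W(\xi,F-G)-2W(\xi,F)\le\frac1\alpha(1+|F|+|G|)^{p-2}|G|^2$.
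\item There are symmetric tensors $\CC(\xi)$ with $\|\CC\|_{C^3(\R^m)}\le\frac1\alpha$ such that
\[
|W(\xi,\Id+G)-\tfrac12\CC(\xi)G\cdot G|\le\tfrac1\alpha|G|^3\qquad\text{for }|G|\le\alpha.
\]
\end{enumerate}
\end{definition}
Condition (W3) is an upper bound on $D_F^2W$. No convexity condition is imposed.

\begin{assumption}\label{A}
The stored energy in \eqref{eq:cell} is $W(x,\omega(x),F)$, where:
\begin{enumerate}[label=(P\arabic*)]
\item $x\mapsto W(x,\cdot,\cdot)\in\mathcal W_\alpha^p$ is a jointly measurable, $\Z^d$-stationary random field with range of dependence at most $1$. In particular it may be periodic, or independent of $x$.
\item $\omega:\R^d\to\R^m$ is a centered stationary Gaussian field, independent of $W$. For some $\beta,\kappa\in(0,1)$ its spectral density satisfies, in the sense of Hermitian matrices,
\[
\kappa|k|^{\beta-d}(1+|k|)^{-1/\kappa}\le\hat c(k)\le\kappa^{-1}|k|^{\beta-d}(1+|k|)^{-\beta-\kappa}.
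\]
\end{enumerate}
\end{assumption}
The model case is $\hat c(k)=|k|^{\beta-d}(1+|k|^2)^{-1}\Id$, with covariance of order $|x|^{-\beta}$. The medium is mixing, so the limit \eqref{eq:cell} exists almost surely and in $L^1$, is deterministic, and is the density of the $\Gamma$-limit \cite{MM94}.

Let $\CC_{\hom}(\xi)$ be the homogenized tensor of \emph{linear} elasticity with coefficients $\CC(x,\omega(x)+\xi)$. The homogenized tensor is an analytic function of the coefficient field in $L^\infty$, so $\CC_{\hom}$ is of class $C^{2,1}$. For a symmetric matrix $E$ put $B_E\xi=(D\CC_{\hom}(0)\xi)E$. For $k\ne0$ put
\[
\Gamma_E(k)\xi=-a\otimes k,\qquad\text{where $a\in\R^d$ solves }\big(\CC_{\hom}(0)(a\otimes k)\big)k=(B_E\xi)k.
\]
This is the change of the displacement gradient caused by a weak modulation of the parameter with wave vector $k$.

\begin{definition}\label{D:nd}
The strain $E$ is non-degenerate if the vectors $(\xi,\Gamma_E(k)\xi)$, with $\xi\in\R^m$ and $k\neq0$, span $\Y:=\R^m\times\R^{d\times d}$.
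\end{definition}
The non-degenerate strains form an open cone. Our main result is the following.

\begin{theorem}[Regularity and strong ellipticity of $W_{\hom}$]\label{T:1}
There is $\beta_0=\beta_0(\alpha,p,d)>0$ with the following property. Let Assumption~\ref{A} hold with $\beta\le\beta_0$, and let $\mathcal S$ be a compact set of non-degenerate strains of norm one. Then there is $\bar\delta>0$ such that, with
\[
U_{\bar\delta}(\mathcal S)=\{R(\Id+\e E):R\in\SO,\ E\in\mathcal S,\ 0<\e<\bar\delta\},
\]
the following hold.
\begin{enumerate}[label=(\roman*)]
\item (Regularity). $W_{\hom}$ is $C^3$ in a neighborhood of $U_{\bar\delta}(\mathcal S)$, and $D^2W_{\hom}(\Id+\e E)\to\CC_{\hom}(0)$ as $\e\to0$, uniformly in $E\in\mathcal S$.
\item (Strong rank-one convexity). For $F\in U_{\bar\delta}(\mathcal S)$ and $a,b\in\R^d$,
\begin{equation}\label{eq:LH}
D^2W_{\hom}(F)[a\otimes b,a\otimes b]\ge\tfrac\alpha2|a\otimes b|^2.
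\end{equation}
\item (Full neighborhood). If every $E\ne0$ is non-degenerate, then $W_{\hom}\in C^2(U_{\bar\delta})\cap C^3(U_{\bar\delta}\setminus\SO)$, and \eqref{eq:LH} holds on $U_{\bar\delta}$.
\end{enumerate}
\end{theorem}
See Section~\ref{S:5} for the proof. The next lemma, proved in Section~\ref{S:3.3}, gives two criteria for non-degeneracy.

\begin{lemma}\label{L:nd}
The strain $E$ is non-degenerate in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $B_E$ maps $\R^m$ onto the symmetric matrices.
\item $m=1$, $\CC_{\hom}(0)$ is isotropic, and $B_E1$ has $d$ distinct eigenvalues.
\end{enumerate}
\end{lemma}

\begin{remark}[Non-degeneracy is typical]\label{R:generic}
Suppose that $\E\fint_{\Box_1}D_\xi\CC(x,\omega(x))\,dx$ maps $\R^m$ onto the space of elasticity tensors. Let $W^\circ\in\mathcal W^p_\alpha$ be independent of $\xi$, and consider $W^t=(1-t)W^\circ+tW$. The map $t^{-1}D\CC^t_{\hom}(0)$ is analytic in $t\in[0,1]$ and equals the above mean at $t=0$. By (a), Theorem~\ref{T:1}(iii) applies to $W^t$ for all but finitely many $t\in(0,1]$. The dependence on $\xi$ may be arbitrarily weak, and $\beta_0$ does not depend on $\kappa$. Hence every $\xi$-independent composite as in (P1) has arbitrarily small perturbations to which (iii) applies.
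\end{remark}

\begin{remark}[A scalar isotropic model]
Let $m=1$ and $W=\phi(\xi)W^\circ(F)$ with $\phi'>0$, and let $W^\circ$ and the law of $\omega$ be isotropic. Then $\CC_{\hom}(\xi)$ is isotropic and its shear modulus has a positive derivative. By (b), every strain with distinct principal values is non-degenerate.
\end{remark}

Our second result concerns (Q2).

\begin{theorem}[Error of the representative volume element]\label{T:2}
In the situation of Theorem~\ref{T:1}, for each $F=R(\Id+\e E)\in U_{\bar\delta}(\mathcal S)$ there is $b(F)\in\R^m$ with $|b(F)|\lesssim\e^2$ such that for all $L\ge1$
\[
\E\Big|W_{\hom,L}(F)-W_{\hom}(F)-b(F)\cdot\fint_{\Box_L}\omega\Big|\lesssim\e^2L^{-\beta}.
\]
Moreover $\e^{-2}b(F)\cdot\xi\to\frac12B_E\xi\cdot E$ as $\e\to0$.
\end{theorem}
See Section~\ref{S:6} for the proof. The systematic error is thus $O(\e^2L^{-\beta})$. If $b(F)\ne0$, the random error is asymptotically Gaussian and of exact order $L^{-\beta/2}$. The proofs are uniform over $F=\Id+\e G$ with $G$ near $\mathcal S$, and give $|D^3W_{\hom}|\lesssim\e^{-1}$ there. Consequently, for large $L$, central difference quotients of $W_{\hom,L}$ with step $\e L^{-\beta/6}$ approximate $DW_{\hom}(F)$ and $D^2W_{\hom}(F)$ in $L^1(\mathbb P)$ with errors $O(\e L^{-\beta/3})$ and $O(L^{-\beta/6})$.

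\section{Deterministic intermediate results}\label{S:3}

\subsection{Reduction to a one-well problem}

We rescale the strain and add the quadratic null Lagrangian $N(G)=(\tr G)^2-\tr(G^2)$. For $\e\in(0,1]$ set
\[
f_\e(x,\xi,G)=\e^{-2}W(x,\xi,\Id+\e G)+\gamma N(G),\qquad f_0(x,\xi,G)=\tfrac12\CC(x,\xi)G\cdot G+\gamma N(G).
\]
We write $V(G)=(1+\e|G|)^{p-2}|G|^2$. This function is convex, and $V(2G)\le CV(G)$.

\begin{lemma}\label{L:red}
There are $\gamma,\lambda\in(0,1]$, depending only on $\alpha,p,d$, such that for $\e\in[0,1]$ the function $f=f_\e(x,\cdot,\cdot)$ satisfies
\begin{align}
\lambda V(G)\le f(\xi,G)&\le CV(G),\label{eq:growth}\\
f(\xi,G+G')+f(\xi,G-G')-2f(\xi,G)&\le C(1+\e|G|+\e|G'|)^{p-2}|G'|^2,\label{eq:semi}\\
|f(\xi,G)-f(\xi',G')|&\le C(1+V(G)+V(G'))(|\xi-\xi'|+|G-G'|).\label{eq:lip}
\end{align}
\end{lemma}

Let $\bar f_\e(\xi,\cdot)$ be the homogenized integrand of $f_\e(x,\omega(x)+\xi,\cdot)$. Since $N$ is a null Lagrangian,
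\begin{equation}\label{eq:unscale}
\bar f_\e(0,G)=\e^{-2}W_{\hom}(\Id+\e G)+\gamma N(G),\qquad\bar f_0(\xi,G)=\tfrac12\CC_{\hom}(\xi)G\cdot G+\gamma N(G).
\end{equation}

\subsection{Local energies}

Fix $\e\in[0,1]$ and a polynomial $P(\xi,G)$ of degree two on $\Y$ with $A:=\partial_G^2P\ge\lambda$. Constants $C_P$ may also depend on $m$ and on a bound for the coefficients of $P$. To a continuous field $y=(\xi,g):\R^d\to\Y$ we attach the stress $\sigma=\partial_GP(y)$. For a cube $Q$ and $\varphi\in W^{1,p}(Q;\R^d)$ put
\[
I(Q,y,\varphi)=\fint_Qf_\e(x,\xi,g+\nabla\varphi)-\sigma\cdot\nabla\varphi,\qquad\nu(Q,y)=\inf_{W_0^{1,p}}I,\qquad\mu(Q,y)=\inf_{W^{1,p}}I.
\]
The \emph{excess} of $\varphi$ is $\ex(Q)=I(Q,y,\varphi)-\mu(Q,y)\ge0$. Let $\Lambda=d^2/\lambda$ and $\Lambda_n=(2-\frac1{n+1})\Lambda$. For $Q$ of side $2^n$ and $q\in\R^{d\times d}$ define
\begin{align*}
J(Q,y;q)&=\nu(Q,y)-\inf_{\varphi\in W^{1,p}}\Big(I(Q,y,\varphi)-q\cdot\fint_Q\nabla\varphi\Big),&J(Q,y)&=J(Q,y;0),\\
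H(Q,y)&=\sup_q\big(J(Q,y;q)-\Lambda_n|q|^2\big),&\cR(Q,y)&=\mu(Q,y)-\fint_QP(y).
\end{align*}
Thus $J=\nu-\mu$ is the gap between the Dirichlet and the Neumann energy, and $H-J$ measures the failure of coercivity in the mean gradient. The function $q\mapsto J(Q,y;q)$ is convex. For $e\in\{\pm e_i\otimes e_j\}$ let $X_e(Q,y)$ be the right derivative of $t\mapsto J(Q,y;te)$ at $0$, and let $\hat e=(0,A^{-1}e)\in\Y$.

We call a functional $Y(Q,y)$ \emph{tame} if it depends only on the restrictions of $W$ and $y$ to $Q$, commutes with integer translations, and satisfies, with norms in $L^\infty(Q)$,
\[
|Y(Q,y)|\le C_P(1+\|y\|)^p,\qquad|Y(Q,y)-Y(Q,y')|\le C_P(1+\|y\|+\|y'\|)^p\|y-y'\|.
\]

\begin{lemma}\label{L:basic}
\begin{enumerate}[label=(\roman*)]
\item If $Y$ is one of $\nu$, $-\mu$, $J(\cdot\,;q)$, $H$, then $Y(Q_n)\le\av_{i,n}Y$ for $i\le n$. Moreover
\begin{equation}\label{eq:add}
0\le J\le H,\qquad0\le\cR(Q_n)-\av_{i,n}\cR\le\av_{i,n}J.
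\end{equation}
\item The functionals $\nu,\mu,J,H,\cR$ are tame. With $\Theta(Q)=\fint_Q(1+|y|)^p$, every $\varphi$ satisfies
\begin{equation}\label{eq:coer}
\Big|\fint_Q\nabla\varphi\Big|^2\le8\Lambda\big(H(Q)-J(Q)+\ex(Q)\big),\qquad\fint_QV(\nabla\varphi)\le C\ex(Q)+C_P\Theta(Q).
\end{equation}
\item $X_e^2\le8\Lambda H$, and for $t\in\R$
\begin{equation}\label{eq:tilt}
J(Q,y;te)-J(Q,y)-\tfrac{t^2}2e\cdot A^{-1}e=\cR(Q,y)-\cR(Q,y+t\hat e)=\int_0^tX_e(Q,y+t'\hat e)\,dt'.
\end{equation}
\end{enumerate}
\end{lemma}

The next lemma changes boundary values at a cost which, up to a boundary-layer term, involves only local averages of the gradient and local excesses. Fix a smooth probability density $\chi$ supported in the unit ball. On a cube $Q$ put
\[
t(x)=\tfrac12\dist(x,\partial Q),\qquad\varphi^\sharp(x)=\int\varphi(x+t(x)z)\chi(z)\,dz.
\]

\begin{lemma}\label{L:glue}
Let $\varphi,\psi\in W^{1,p}(Q;\R^d)$ and let $\ex$ be the excess of $\varphi$. Then $\varphi-\varphi^\sharp\in W_0^{1,p}(Q;\R^d)$ and
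\begin{equation}\label{eq:reflect}
I(Q,y,\varphi-\psi)\le\mu(Q,y)+2\ex(Q)+C\fint_Q(1+\e|g+\nabla\varphi|+\e|\nabla\psi|)^{p-2}|\nabla\psi|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:glue}
\begin{aligned}
J(Q,y)\le{}&2\ex(Q)+C\fint_Q\frac{V(g)+V(\nabla\varphi)}{1+t(x)}\\
&+C\sum_{i\ge0}\sum_U\frac{|U|}{|Q|}\frac{2^i}{2^i+\dist(U,\partial Q)}\Big(\Big|\fint_U\nabla\varphi\Big|^2+\ex(U)+\big(C_P\Theta(U)-\e^{-2}\big)_+\Big).
\end{aligned}
\end{equation}
Here $U$ runs through the dyadic cubes of side $2^i$ contained in $Q$, and the term containing $\Theta$ is zero if $\e=0$.
\end{lemma}

\subsection{Proofs of deterministic intermediate results}\label{S:3.3}

\begin{proof}[Proof of Lemma~\ref{L:nd}]
Let $(b,\Sigma)\in\Y$ be orthogonal to all $(\xi,\Gamma_E(k)\xi)$, and let $\mathcal A(k)$ be the positive definite matrix $a\mapsto(\CC_{\hom}(0)(a\otimes k))k$. With $a_k=\mathcal A(k)^{-1}\Sigma k$, orthogonality means
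\[
b\cdot\xi=B_E\xi\cdot(a_k\otimes k)\qquad\text{for all }\xi\text{ and }k\ne0.
\]
In case (a), the symmetric part $S$ of $a_k\otimes k$ is therefore independent of $k$. Choosing $k\perp z$ gives $Sz\cdot z=0$ for every $z$. So $S=0$, hence $a_k=0$, $\Sigma=0$ and $b=0$.

In case (b), let $S=B_E1$. For $|k|=1$, the matrix $\mathcal A(k)^{-1}$ is a fixed positive multiple of $\Id-c\,k\otimes k$ with $c\in(0,1)$. So, for a positive multiple $b'$ of $b$,
\[
b'|k|^4=|k|^2\,\Sigma k\cdot Sk-c\,(\Sigma k\cdot k)(Sk\cdot k).
\]
The polynomial $|k|^2$ is irreducible over $\R$ and does not divide $Sk\cdot k$. Hence $\Sigma=h\Id+\Omega$ with $\Omega$ skew, and $b'|k|^2=h(1-c)Sk\cdot k+\Omega k\cdot Sk$. Inserting eigenvectors of $S$ gives $h=b'=0$. Then $\Omega$ commutes with $S$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:red}]
Let $R\in\SO$, $G=R-\Id$, and let $S$ be the symmetric part of $G$. The nonzero eigenvalues of $S$ are negative and have even multiplicity, so $(\tr S)^2\ge2|S|^2$. Thus $N(G)=(\tr S)^2-|S|^2+|G-S|^2\ge|G|^2$. Comparing a general $F$ with a nearest rotation yields
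\[
N(F-\Id)\ge\tfrac14|F-\Id|^2-C\dist^2(F,\SO).
\]
As $|F-\Id|^p\le C(\mathsf d(F)+|F-\Id|^2)$, this gives \eqref{eq:growth} for small $\gamma$. Estimate \eqref{eq:semi} follows from (W3). On the ball of radius $1+|G|$ around $G$, the function $f(\xi,\cdot)$ is bounded by $C(1+V(G))$ and becomes concave after subtracting $C(1+V(G))(1+|G|)^{-2}|\cdot-G|^2$. The Lipschitz bound for bounded concave functions and (W2) give \eqref{eq:lip}. The case $\e=0$ follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:basic}]
Part (i) follows by patching or restricting competitors, using that $\Lambda_n$ increases and that $\mu(Q_n)\le\nu(Q_n)\le\av_{i,n}\nu$.

For (ii), maximize in $q$ first to get
\begin{equation}\label{eq:Hvar}
H(Q,y)=\nu(Q,y)-\inf_\varphi\Big(I(Q,y,\varphi)-\frac1{4\Lambda_n}\Big|\fint_Q\nabla\varphi\Big|^2\Big).
\end{equation}
This proves the first bound in \eqref{eq:coer}. By \eqref{eq:growth}, both $I$ and the bracket in \eqref{eq:Hvar} are at least $\frac1C\fint V(\nabla\varphi)-C_P\Theta$, and at most $C_P\Theta$ for $\varphi=0$. This gives the second bound. It also allows us to restrict all infima to $\fint V(\nabla\varphi)\le C_P\Theta$, so tameness follows from \eqref{eq:lip}.

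For (iii), convexity gives $tX_e\le J(Q,y;te)-J(Q,y)\le H+2\Lambda t^2$ for all real $t$, whence $X_e^2\le8\Lambda H$. The stress attached to $y+t\hat e$ is $\sigma+te$. If $\varphi(x)=\varphi'(x)+t(A^{-1}e)x$, then
\[
I(Q,y,\varphi)-te\cdot\fint_Q\nabla\varphi=I(Q,y+t\hat e,\varphi')-\fint_Q\big(P(y+t\hat e)-P(y)\big)-\tfrac{t^2}2e\cdot A^{-1}e.
\]
Taking infima proves the first identity in \eqref{eq:tilt}. Applied at $y+t'\hat e$, it shows that $-X_e(Q,y+t'\hat e)$ is the right derivative at $t'$ of the locally Lipschitz function $t\mapsto\cR(Q,y+t\hat e)$. This proves the second identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:glue}]
For $|z|\le1$, the map $x\mapsto x+t(x)z$ is a uniformly bi-Lipschitz map of $Q$ onto itself that fixes $\partial Q$. So $\varphi^\sharp$ lies in $W^{1,p}$ and has the trace of $\varphi$. Estimate \eqref{eq:reflect} follows from \eqref{eq:semi} and $I(Q,y,\varphi+\psi)\ge\mu(Q,y)$. To prove \eqref{eq:glue} we take $\psi=\varphi^\sharp$, so that the left side of \eqref{eq:reflect} is at least $\nu(Q,y)$, and estimate the last integral.

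\step1 Gradient bound. Fix $x\in Q$ and write $t=t(x)$, $B'_x=B(x,t/10)$, $B_x=B(x,3t/2)$ and $b(x)=\|\nabla\psi\|_{L^\infty(B_x')}$. We have
\begin{equation}\label{eq:kernel}
\nabla\psi(x')=\int\nabla\varphi(x'+t(x')z)\,(\Id+z\otimes\nabla t(x'))\,\chi(z)\,dz.
\end{equation}
For $x'\in B_x'$ this is the integral of $\nabla\varphi$ against a kernel $K$ supported in $B(x,6t/5)$ with $|K|+t|\nabla K|\le Ct^{-d}$. In particular $b(x)\le C\fint_{B_x}|\nabla\varphi|$.

Let $[\cdot]_i$ denote averaging on dyadic cubes of side $2^i$, and let $i_0$ be the largest integer with $\sqrt d\,2^{i_0}\le t/8$. If $i_0\ge0$, decompose
\[
K=(K-[K]_0)+\sum_{0\le i<i_0}([K]_i-[K]_{i+1})+[K]_{i_0}.
\]
All terms are supported in $B_x$. The first is bounded by $Ct^{-d-1}$. The term with index $i\le i_0$ is bounded by $C2^it^{-d-1}$ and is constant on dyadic cubes of side $2^i$. By Cauchy--Schwarz,
\begin{equation}\label{eq:b}
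b(x)^2\le\frac C{1+t}\fint_{B_x}|\nabla\varphi|^2+C\sum_{i=0}^{i_0}\frac{2^i}t\fint_{B_x}|[\nabla\varphi]_i|^2.
\end{equation}
For $i_0<0$ this holds with an empty sum.

\step2 The weight. Let $\mathcal V(x)=\fint_{B_x}V(g)+V(\nabla\varphi)$. By Jensen's inequality, the mean over $B_x'$ of the integrand in \eqref{eq:reflect} is at most $C\mathcal V(x)$. If $\e^2\mathcal V(x)\le1$, then $\fint_{B_x}(\e|g|+\e|\nabla\varphi|)^p\le C$ and $\e b(x)\le C$, so the same mean is at most $Cb(x)^2$. In all cases it is therefore at most
\[
C\min\Big\{\mathcal V(x),\ b(x)^2+\big(2\mathcal V(x)-\e^{-2}\big)_+\Big\}.
\]
If $i_0<0$ we use the first bound. Otherwise we use the second, and cover $B_x$ by the dyadic cubes $U$ of side $2^{i_0}$ that meet it. They lie in $B(x,13t/8)\subset Q$. By \eqref{eq:coer}, $(2\mathcal V(x)-\e^{-2})_+$ is at most the mean over these cubes of $C\ex(U)+(C_P\Theta(U)-\e^{-2})_+$.

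Finally, $t(\cdot)$ is comparable to $t(x)$ on $B(x,13t/8)$. Hence $\int_Qu\le C\int_Q\fint_{B_x'}u\,dx$ for $u\ge0$. Integrating the above bounds in $x$ and using \eqref{eq:b} and Fubini's theorem gives \eqref{eq:glue}.
\end{proof}

\section{Stochastic intermediate results}\label{S:4}

\subsection{The Gaussian comparison field}

From now on $\beta\le\min\{10^{-3},1/p\}$, and
\[
\theta=\tfrac1{50},\qquad\ell=\max\{600,\lceil p\rceil\},\qquad s_n=2^{-\beta n/2},\qquad n^*=\lceil(1-2\theta)n\rceil,\qquad\rho_n=s_n^{1-\theta}.
\]
Note that $\rho_n\lesssim s_n^\theta s_{n^*}$ and $(n+1)^p2^{-\theta n}\lesssim s_n^{10}$. Terms of size $s_n^{10}$ will be negligible.

Fix a compact neighborhood $\mathcal K\subset\R^{d\times d}$ of $\mathcal S$ whose elements have non-degenerate symmetric parts. For $G_0\in\mathcal K$ let $\zeta_0=(0,G_0)$, and let $P_0$ be the second-order Taylor polynomial of $\bar f_0$ at $\zeta_0$. Given a polynomial $P$ as in Section~\ref{S:3}, let $B=\partial_\xi\partial_GP$ and
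\[
T(k)\xi=(\xi,-a\otimes k),\qquad\text{where }(A(a\otimes k))k=(B\xi)k.
\]
Since $(D^2N(a\otimes k))k=0$, for $P=P_0$ these are the vectors of Definition~\ref{D:nd}. We only consider polynomials for which the distance $|P-P_0|$ of the coefficients is below a fixed small constant. Then $A\ge\lambda$, and the vectors $T(k)\xi$ span $\Y$. All estimates below are uniform in $G_0$, $P$ and $\e$.

The \emph{comparison field} is the stationary Gaussian field
\[
\y=(\omega,g)=\zeta_0+T(D)\omega,
\]
where $T(D)$ is the Fourier multiplier with symbol $T$. By construction $g$ is a gradient and $\sigma=\partial_GP(\y)$ is divergence free. By (P2), $\y$ has H\"older continuous paths, and each $L^r(\mathbb P)$ norm of $\|\y\|_{L^\infty(Q_n)}$, $r<\infty$, is $O(n+1)$. We abbreviate
\[
\sJ_n=\E J(Q_n,\y),\qquad\sH_n=\E H(Q_n,\y).
\]
Both sequences are non-increasing, and $0\le\sJ_n\le\sH_n\lesssim1$.

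Let $\|\eta\|_{\mathcal H}^2=\int\hat c^{-1}\hat\eta\cdot\overline{\hat\eta}$ be the (suitably normalized) Cameron--Martin norm of $\omega$. We use three classical facts \cite{Bog98}. The law of $\omega+\eta$ has density $\exp(Z-\frac12\E Z^2)$ with respect to that of $\omega$, where $Z$ is centered Gaussian, linear in $\eta$, and of variance $\|\eta\|^2_{\mathcal H}$. The variance of a functional is at most the mean square of its $\mathcal H$-gradient. A functional that is $1$-Lipschitz along $\mathcal H$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.

\begin{lemma}\label{L:sandwich}
For all $n$ and $\zeta\in\Y$ we have $\E\mu(Q_n,\y+\zeta)\le\bar f_\e(\zeta_0+\zeta)\le\E\nu(Q_n,\y+\zeta)$. Consequently, with $c_P=P(\zeta_0)-\E P(\y(0))$,
\begin{equation}\label{eq:meanR}
\big|\E\cR(Q_n,\y+\zeta)-c_P-(\bar f_\e-P)(\zeta_0+\zeta)\big|\le\E J(Q_n,\y+\zeta).
\end{equation}
\end{lemma}

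The next three lemmas remain true, with the same proofs, if a constant from a fixed bounded subset of $\Y$ is added to $\y$.

\begin{lemma}[Local shifts]\label{L:shift}
\begin{enumerate}[label=(\roman*)]
\item For each cube $Q$ of side $2^n$ there is a linear map $\Y\ni\zeta\mapsto\eta=\eta_{Q,\zeta}$ such that $T(D)\eta$ equals $\zeta$ on $Q$, vanishes outside the concentric cube $2Q$, and
\[
\int(1+|2^nk|^{-d})\,\hat c^{-1}\hat\eta\cdot\overline{\hat\eta}\,dk\lesssim|\zeta|^2s_n^{-2}.
\]
\item Let $Y\ge0$ be a function of $(W,\y)$ with $\|Y\|_2\lesssim(n+1)^p$, and let $\|\eta\|_{\mathcal H}\lesssim s_n^\theta$. Then $\E Y(\y+T(D)\eta)\le3\E Y(\y)+O(s_n^{11})$. In particular,
\begin{equation}\label{eq:qi}
\E J(Q_n,\y+\zeta)\le3\sJ_n+O(s_n^{11}),\quad\E H(Q_n,\y+\zeta)\le3\sH_n+O(s_n^{11})\qquad\text{if }|\zeta|\lesssim s_n^{1+\theta}.
\end{equation}
\item If $Y$ is tame, there is a polynomial $\Pi$ of degree less than $\ell$ such that
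\[
|\E Y(Q_n,\y+\zeta)-\Pi(\zeta)|\lesssim(n+1)^p(|\zeta|/s_n)^\ell\qquad\text{for all }\zeta\in\Y.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Averaging]\label{L:av}
If $Y$ is tame, then
\[
\|\av_{n^*,n}Y(\cdot,\y)\|_2\lesssim\sup_{|\zeta|\le\rho_n}|\E Y(Q_{n^*},\y+\zeta)|+s_n^{10}.
\]
\end{lemma}

\subsection{Two recursive inequalities}

Let $w_i=(1-2^{-1/2})2^{-i/2}$, so that $\sum_{i\ge0}w_i=1$. The first inequality bounds $\sJ$ by $\sH$ with a factor less than one.

\begin{lemma}\label{L:contract}
There are $\vartheta=\vartheta(\alpha,p,d)<1$ and $\e_1>0$ such that for $0\le\e\le\e_1$
\[
\sJ_{n+1}\le\vartheta\sum_{i=0}^nw_{n-i}\sH_i+O(s_n^{10}).
\]
\end{lemma}

The second inequality goes in the opposite direction. It shows that averaging over a fixed number of scales removes most of the failure of coercivity.

\begin{lemma}\label{L:convex}
There is $C_1=C_1(\alpha,p,d)$ such that for $M,n\ge1$ and $\tau=s_n^{1+\theta}$
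\[
\sH_{n+M}\le\sJ_n+C_12^{-dM}\sH_n+\frac{C_1}{\tau^2}\max_e\big\|\cR(Q_n,\y)-\cR(Q_n,\y+\tau\hat e)\big\|_2^2+O\Big(\frac{n^2}{\tau^2}\sH_{n^*}^2+s_n^{10}\Big).
\]
The last constant may depend on $M$.
\end{lemma}

\subsection{Proofs of stochastic intermediate results}

\begin{proof}[Proof of Lemma~\ref{L:sandwich}]
Let $g,\sigma$ belong to $\y+\zeta$, let $G=\E g$, and write $g-G=\nabla v$. Since $\sigma$ is divergence free, $\E[\sigma\cdot\nabla v]=0$ by the spectral representation. For the same reason, for $\varphi\in W_0^{1,p}(Q)$,
\begin{equation}\label{eq:affine}
I(Q,\y+\zeta,\varphi-v)=\fint_Qf_\e(x,\xi,G+\nabla\varphi)+\fint_Q\sigma\cdot\nabla v,
\end{equation}
where $\xi$ is the first component of $\y+\zeta$. Thus $\E\mu(Q_{n'},\y+\zeta)$ is at most the expected cell energy on $Q_{n'}$ with affine data. It increases with $n'$, so the lower bound follows.

For the upper bound, fix $\delta>0$. In each dyadic cube of side $2^n$ choose the first $\delta$-minimizer for $\nu$ from a fixed countable dense set of test functions, translated to that cube. Patching these and adding $Gx+v$ gives a map $u$ whose gradient is $2^n\Z^d$-stationary with mean $G$. By the ergodic theorem, $\nabla u(L\cdot)$ converges weakly to $G$, and the energy per volume converges to a limit at most $\E\nu(Q_n,\y+\zeta)+\delta$. The $\Gamma$-liminf inequality gives the claim. Finally, \eqref{eq:meanR} follows from $\E P(\y+\zeta)=P(\zeta_0+\zeta)-c_P$.
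\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:shift}]
(i) Let $\pi(k)$ be the determinant of $a\mapsto(A(a\otimes k))k$. By Cramer's rule, $\pi$ and $\pi T$ are homogeneous polynomials of degree $2d$. Write $\zeta=\sum_jT(k_j)\xi_j$ with finitely many unit vectors $k_j$ and with $\xi_j$ linear in $\zeta$. A spanning family remains spanning under perturbation, so by compactness we may assume $\sum|\xi_j|\lesssim|\zeta|$. For the unit cube $Q$, take $\phi\in C_c^\infty(2Q)$ equal to one on $Q$ and set
\[
u(x)=\phi(x)\sum_j\frac{(k_j\cdot x)^{2d}}{(2d)!\,\pi(k_j)}\,\xi_j,\qquad\eta=\pi(\nabla)u.
\]
Then $T(D)\eta=(\pi T)(\nabla)u$ is supported in $2Q$ and equals $\zeta$ on $Q$. The Fourier transform $\hat\eta$ decays rapidly and is $O(|\zeta||k|^{2d})$ at the origin. For a cube of side $R=2^n$ use a translate of $\eta(\cdot/R)$. By (P2) and a change of variables, the integral in question is
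\[
\lesssim R^\beta\int(1+|k|^{-d})|k|^{d-\beta}(1+|k|)^{1/\kappa}|\hat\eta(k)|^2\,dk\lesssim R^\beta|\zeta|^2.
\]

(ii) The Cameron--Martin density is at most $3$ unless $Z>1$. This event has probability at most $\exp(-1/(2\|\eta\|_{\mathcal H}^2))$, and its contribution is $O(s_n^{11})$ by H\"older's inequality.

(iii) By (i), $\E Y(Q_n,\y+\zeta)=\E[Y(Q_n,\y)\exp(\zeta\cdot Z-\frac12\E(\zeta\cdot Z)^2)]$ for a centered Gaussian vector $Z$ with $\|Z\|_2\lesssim s_n^{-1}$. On $\{|\zeta|\le s_n\}$, the derivatives of order $j\le\ell$ are therefore $O((n+1)^ps_n^{-j})$. Take for $\Pi$ the Taylor polynomial at $0$. For $|\zeta|>s_n$ the estimate follows from tameness and $\ell\ge p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:av}]
We may assume that $n$ is large. Let $R=2^{n^*}$ and $R'=2^{(1-\theta)n}\ge R$. Below, $Q$ runs through the dyadic cubes of side $R$ in $Q_n$.

\step1 Freezing the long waves. Split $\omega$ in law into independent fields $\omega'+\omega''$, where $\omega'$ has spectral density $\hat c'(k)=\min\{1,|R'k|^d\}\hat c(k)$. Accordingly $\y=\y'+Z$ with $Z=T(D)\omega''$. The spectrum of $Z$ lies in $\{|k|\le1/R'\}$, and $\|Z(0)\|_2\lesssim\rho_n$. Let $Z_Q$ be the value of $Z$ at the center of $Q$. By Sobolev's inequality on $Q$, each $L^r(\mathbb P)$ norm of $\|Z-Z_Q\|_{L^\infty(Q)}$ is $O(R/R')$. By tameness,
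\begin{equation}\label{eq:freeze}
\|Y(Q,\y+\zeta)-Y(Q,\y'+Z_Q+\zeta)\|_2\lesssim s_n^{10}\qquad\text{for }|\zeta|\le1.
\end{equation}

\step2 Averaging the short waves. Let $\Psi(\zeta)=\E Y(Q_{n^*},\y'+\zeta)$, and let $S$ be the mean over $Q$ of $Y(Q,\y'+Z_Q)$. We claim that
\begin{equation}\label{eq:lln}
\|S-\av_{n^*,n}\Psi(Z_Q)\|_2\lesssim s_n^{10}.
\end{equation}
Given $(\y',Z)$, the terms belonging to non-adjacent cubes are independent by (P1). So $S$ differs from $S'=\E[S\,|\,\y',Z]$ by $O(n^p(R/2^n)^{d/2})$ in $L^2$.

To control the dependence of $S'$ on $\omega'$, let $\eta$ have Cameron--Martin norm one with respect to $\hat c'$. For $l\in2^{\Z}$, let $u_l$ be the part of $T(D)\eta$ with frequencies $l\le|k|<2l$. Then
\[
|u_l(x)|^2\lesssim\int l^d(1+l|x-x'|)^{-2d}|u_l(x')|^2\,dx',
\]
and consequently
\[
\sum_Q\|u_l\|_{L^\infty(Q)}^2\lesssim(l^d+R^{-d})\sup_{l\le|k|<2l}|\hat c'(k)|\lesssim(R'/R)^d\min\{l^\beta,l^{-\kappa}\}.
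\]
Summing the square roots over $l$, the mean over $Q$ of $\|T(D)\eta\|^2_{L^\infty(Q)}$ is $O((R'/2^n)^d)$. By tameness, the Cameron--Martin gradient of $S'$ with respect to $\omega'$ has $L^2$ norm $O(n^p2^{-\theta nd/2})$. The Gaussian Poincar\'e inequality, conditionally on $Z$, gives \eqref{eq:lln}.

\step3 Deconvolution. Because of the weight in Lemma~\ref{L:shift}(i), the proof of Lemma~\ref{L:shift}(iii) applies to $\y'$ on $Q_{n^*}$. So $|\Psi(\zeta)-\Pi(\zeta)|\lesssim n^p(|\zeta|/s_{n^*})^\ell$ for a polynomial $\Pi$ of degree less than $\ell$. Since $\theta\ell\ge12$, \eqref{eq:freeze} and \eqref{eq:lln} give
\begin{gather*}
\|\av_{n^*,n}Y\|_2\le\|\Pi(Z(0))\|_2+O(s_n^{10})\lesssim\sup_{|\zeta|\le\rho_n}|\Pi(\zeta)|+s_n^{10},\\
\E Y(Q_{n^*},\y+\zeta)=\E\Pi(\zeta+Z(0))+O(s_n^{10})\qquad\text{for }|\zeta|\le\rho_n.
\end{gather*}
On polynomials, the map $\Pi\mapsto\E\Pi(\cdot+Z(0))$ equals $\exp(\frac12\operatorname{Cov}(Z(0)):D^2)$. Its inverse is obtained by changing the sign in the exponent. As $|\operatorname{Cov}(Z(0))|\lesssim\rho_n^2$, the inverse is bounded on polynomials of degree less than $\ell$, for the supremum norm on $\{|\zeta|\le\rho_n\}$, uniformly in $n$. The lemma follows.
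\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:contract}]
Choose measurably $\varphi\in W^{1,p}(Q_{n+1})$ with $\ex(Q_{n+1})\le2^{-n}$, and put $D_i=\sH_i-\sJ_{n+1}+2^{-n}$. We apply \eqref{eq:glue} to the cubes $Q^z=z+Q_n$, $z\in\{0,\dots,2^n-1\}^d$, and average over $z$.

\step1 Excesses and mean gradients. Since $\E\nu(Q_i)$ is non-increasing,
\begin{equation}\label{eq:incr}
\E\mu(Q_{n+1})-\E\mu(Q_i)\le\sJ_i-\sJ_{n+1}\qquad\text{for }i\le n.
\end{equation}
Thus $\E\av_{i,n+1}\ex\le\sJ_i-\sJ_{n+1}+2^{-n}$, and \eqref{eq:coer} gives
\[
\E\av_{i,n+1}\Big(\Big|\fint_U\nabla\varphi\Big|^2+\ex(U)\Big)\le CD_i,\qquad\E\fint_{Q_{n+1}}V(g)+V(\nabla\varphi)\lesssim1.
\]
Partition $Q_{n+1}\setminus Q^z$ into maximal dyadic cubes. Those of side $2^i$ lie within distance $C2^i$ of $\partial Q^z$, so they fill a fraction at most $C2^{i-n}$ of $Q_{n+1}$. Add up the nonnegative excesses of these cubes and of $Q^z$, weighted by volume. Stationarity and \eqref{eq:incr} give
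\[
\E\ex(Q^z)\le C\sum_{i=0}^n2^{i-n}D_i.
\]

\step2 Large data. Let $\|\eta\|_{\mathcal H}\le1$ and decompose $T(D)\eta=\sum_lu_l$ as in the previous proof. Then $\|u_l\|^2_{L^\infty}\lesssim l^d\|u_l\|_{L^2}^2\lesssim\min\{l^\beta,l^{-\kappa}\}$. By interpolation,
\[
\Big(\fint_{Q_i}|T(D)\eta|^p\Big)^{1/p}\lesssim\sum_l(1+2^il)^{-d/p}\min\{l^\beta,l^{-\kappa}\}^{1/2}\lesssim s_i.
\]
So $\Theta(Q_i)^{1/p}$ has mean $O(1)$ and is $O(s_i)$-Lipschitz along $\mathcal H$. If $\e_1$ is small, Gaussian concentration yields $\E(C_P\Theta(Q_i)-\e^{-2})_+\lesssim s_i^{10}$.

\step3 Conclusion. For a fixed dyadic cube $U$ of side $2^i$, the mean over $z$ of the weight $\mathbf 1_{U\subset Q^z}2^i/(2^i+\dist(U,\partial Q^z))$ is at most $C(n-i+1)2^{i-n}\le Cw_{n-i}$. Likewise the weight $\mathbf 1_{Q^z}(x)/(1+t(x))$ has mean at most $C2^{-n/2}$. Hence \eqref{eq:glue} gives
\[
\sJ_{n+1}\le\sJ_n\le C\sum_{i=0}^nw_{n-i}(\sH_i-\sJ_{n+1})+O(s_n^{10}).
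\]
As $\sum_{i=0}^nw_{n-i}=1-O(s_n^{10})$, the claim follows with $\vartheta=C/(C+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:convex}]
We split the supremum that defines $H(Q_{n+M},\y)$ at $|q|=\tau$.

\step1 Large $q$. For $|q|>\tau$, subadditivity gives
\[
J(Q_{n+M},\y;q)-\Lambda_{n+M}|q|^2\le\av_{n^*,n+M}H-(\Lambda_{n+1}-\Lambda_n)\tau^2\le\frac{Cn^2}{\tau^2}(\av_{n^*,n+M}H)^2.
\]
By stationarity, Lemma~\ref{L:av} and \eqref{eq:qi}, we have $\|\av_{n^*,n+M}H\|_2\lesssim\sH_{n^*}+s_n^{10}$. This accounts for the last term in the lemma.

\step2 Small $q$. Put $\bar J(q)=\av_{n,n+M}J(\cdot,\y;q)$, $\bar X_e(y)=\av_{n,n+M}X_e(\cdot,y)$, and
\[
\mathcal M_e(y)=\sup_{0<t\le d\tau}\fint_0^t|\bar X_e(y+t'\hat e)|\,dt'.
\]
Let $|q|\le\tau$ and let $t\le d|q|$ be the $\ell^1$ norm of $q$. Then $q$ is a convex combination of the matrices $te$. By convexity of $\bar J$ and \eqref{eq:tilt},
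\[
J(Q_{n+M},\y;q)\le\max_e\bar J(te)\le\bar J(0)+t\max_e\mathcal M_e+\frac{t^2}{2\lambda}\le\bar J(0)+\sum_e\mathcal M_e^2+\Lambda|q|^2.
\]
The expected supremum over $|q|\le\tau$ is thus at most $\sJ_n+\sum_e\E\mathcal M_e^2$.

We use Lemma~\ref{L:shift}(ii) on $Q_{n+M}$, then the Hardy--Littlewood maximal inequality on the line, and then Lemma~\ref{L:shift}(ii) again. Up to additive errors $O(s_n^{10})$, this gives
\begin{equation}\label{eq:max}
\E\mathcal M_e^2(\y)\le3\,\E\fint_0^{d\tau}\mathcal M_e^2(\y+t\hat e)\,dt\le C\,\E\fint_0^{2d\tau}\bar X_e^2(\y+t\hat e)\,dt\le C\,\E\bar X_e^2(\y).
\end{equation}
The required moment bounds follow from $X_e^2\le8\Lambda H$ and the tameness of $H$.

\step3 Independent shifts. Sort the dyadic cubes of side $2^n$ in $Q_{n+M}$ into $2^d$ classes according to the parity of their coordinates. Each class $\mathcal Q$ has $2^{d(M-1)}$ elements, whose doubles are disjoint. By Jensen's inequality it suffices to estimate the mean of $X_e$ over one class.

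For $t=(t_Q)\in[0,\tau]^{\mathcal Q}$ let $\eta_t=\sum_{Q\in\mathcal Q}t_Q\eta_{Q,\hat e}$. Then $\|\eta_t\|_{\mathcal H}\lesssim s_n^\theta$, with a constant depending on $M$, and $T(D)\eta_t=t_Q\hat e$ on each $Q\in\mathcal Q$. Lemma~\ref{L:shift}(ii), averaged over $t$, gives
\[
\E\Big(\frac1{\#\mathcal Q}\sum_{Q}X_e(Q,\y)\Big)^2\le3\,\E\fint_{[0,\tau]^{\mathcal Q}}\Big(\frac1{\#\mathcal Q}\sum_QX_e(Q,\y+t_Q\hat e)\Big)^2dt+O(s_n^{10}).
\]
For a fixed realization of the medium, the summands on the right are independent functions of $t$. By \eqref{eq:tilt} their means are $\tau^{-1}(\cR(Q,\y)-\cR(Q,\y+\tau\hat e))$. By $X_e^2\le8\Lambda H$ and \eqref{eq:qi}, their expected variances are at most $24\Lambda\sH_n+O(s_n^{10})$. Therefore
\[
\E\bar X_e^2\le\frac3{\tau^2}\|\cR(Q_n,\y)-\cR(Q_n,\y+\tau\hat e)\|_2^2+C2^{-dM}\sH_n+O(s_n^{10}).
\]
Inserting this into \eqref{eq:max} completes the proof.
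\end{proof}

\section{Proof of the regularity result: Theorem~\ref{T:1}}\label{S:5}

Fix $M$ with $C_12^{-dM}\le(1-\vartheta)/2$. Then choose $\beta_0\le\min\{10^{-3},1/p\}$ so small that
\begin{equation}\label{eq:beta0}
\vartheta_1:=\vartheta\sum_{i\ge0}w_i2^{2\beta_0(i+M+1)}+C_12^{-dM}2^{2\beta_0M}<1.
\end{equation}
Both choices depend only on $\alpha,p,d$. Let $\beta\le\beta_0$. The iteration starts from the following lemma on the linearized problem, which is proved in Appendix~\ref{S:A}.

\begin{lemma}\label{L:start}
\begin{enumerate}[label=(\roman*)]
\item As $\e\to0$, $\bar f_\e\to\bar f_0$ locally uniformly on $\Y$.
\item For every sufficiently large $n_0$ there is $\delta_1>0$, independent of $G_0\in\mathcal K$, such that $\sH_n\le s_n^{7/2}$ for $n_0\le n\le2n_0$ whenever $\e\le\delta_1$ and $|P-P_0|\le\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:1}]
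Write $\|u\|_{(r)}=\sup_{|\zeta|\le r}|u(\zeta_0+\zeta)|$. We say that $P$ is \emph{$(K,r_*)$-accurate} if
\[
\|\bar f_\e-P\|_{(r)}\le Kr^3\qquad\text{for all }r\in[r_*,1].
\]

\step1 Accuracy implies a small gap. We claim that for every $K\ge1$ there are $n_0$ and $\delta_1\in(0,\e_1]$ such that, if $\e\le\delta_1$, $|P-P_0|\le\delta_1$ and $P$ is $(K,r_*)$-accurate, then
\begin{equation}\label{eq:main}
\sH_n\le s_n^{7/2}\qquad\text{for all }n\ge n_0\text{ with }s_n\ge r_*.
\end{equation}
In this step only, implicit constants may depend on $K$. They do not depend on $n_0$. Lemma~\ref{L:start} covers the indices up to $2n_0$. Let $n+M>2n_0$ and $s_{n+M}\ge r_*$, and assume \eqref{eq:main} for the indices from $n_0$ to $n+M-1$. If $n_0$ is large, these include $n^*$.

For $|\zeta|\le2\rho_n$, accuracy, \eqref{eq:meanR} and \eqref{eq:qi} give
\[
|\E\cR(Q_{n^*},\y+\zeta)-c_P|+\E J(Q_{n^*},\y+\zeta)\lesssim\rho_n^3+s_{n^*}^{7/2}\lesssim\rho_n^3.
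\]
Apply Lemma~\ref{L:av} to $\cR-c_P$ and to $J$, and use \eqref{eq:add}. We obtain
\begin{equation}\label{eq:Rconst}
\|\cR(Q_n,\y+\zeta)-c_P\|_2\lesssim\rho_n^3\qquad\text{for }|\zeta|\le\rho_n.
\end{equation}
The third term in Lemma~\ref{L:convex} is therefore $O(s_n^{4-8\theta})$, and the fourth is $O(n^2s_n^{5-16\theta})$. Both are $O(s_n^{15/4})$. We bound $\sJ_n$ by Lemma~\ref{L:contract}, where the indices $i<n_0$ contribute $O(2^{-n/4})$. Since $s_i^{7/2}\le2^{2\beta_0(n+M-i)}s_{n+M}^{7/2}$, \eqref{eq:beta0} gives
\[
\sH_{n+M}\le\vartheta_1s_{n+M}^{7/2}+O(s_n^{15/4})\le s_{n+M}^{7/2},
\]
provided $n_0$ is large. This proves \eqref{eq:main}.

\step2 A small gap implies polynomial approximation. Let $r_0\le s_{n_0}^{1+\theta}$ be so small that $r^{1/(1+\theta)}\ge2r$ for $r\le r_0$. In the situation of Step 1, we claim that for each $r\in[r_*/2,r_0]$ there is a polynomial $\Pi_r$ of degree less than $\ell$ with
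\begin{equation}\label{eq:poly}
\|\bar f_\e-\Pi_r\|_{(r)}\lesssim r^{10/3},
\end{equation}
where the constant is \emph{independent of $K$, $n_0$ and $r_0$}.

Let $n$ be the largest integer with $s_n^{1+\theta}\ge r$. Then $n\ge n_0$ and $s_n\ge2r\ge r_*$. For $|\zeta|\le r$, Lemma~\ref{L:sandwich}, \eqref{eq:qi} and \eqref{eq:main} show that $|\bar f_\e(\zeta_0+\zeta)-\E\nu(Q_n,\y+\zeta)|\lesssim s_n^{7/2}$. By Lemma~\ref{L:shift}(iii), the expectation is a polynomial in $\zeta$ up to $O(s_n^{10})$. Since $\frac7{2(1+\theta)}\ge\frac{10}3$, \eqref{eq:poly} follows.

\step3 Iteration. Let $K$ be a large constant, to be fixed below. Take $n_0,\delta_1,r_0$ from Steps 1 and 2, with $Kr_0\le\delta_1$. By Lemma~\ref{L:start}(i) there is $\bar\delta\le\delta_1$ such that $\|\bar f_\e-\bar f_0\|_{(1)}\le r_0^3$ for all $\e\le\bar\delta$ and $G_0\in\mathcal K$. As $\bar f_0\in C^{2,1}_{\rm loc}$,
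\begin{equation}\label{eq:top}
\|\bar f_\e-P_0\|_{(r)}\lesssim r^3\qquad\text{for }r_0\le r\le1.
\end{equation}
Put $r_i=2^{-i}r_0$. We show by induction that for every $i$ there is a $(K,r_i)$-accurate polynomial $P_i$ with $|P_i-P_0|\le Kr_0$. For $i=0$ this is \eqref{eq:top}.

Given $P_i$, Step 2 provides \eqref{eq:poly} for $r=r_0,\dots,r_{i+1}$. By the equivalence of norms on polynomials of degree less than $\ell$, for every order $a$ and $j\le i$,
\begin{equation}\label{eq:coef}
|D^a(\Pi_{r_{j+1}}-\Pi_{r_j})(\zeta_0)|\lesssim r_j^{10/3-a},\qquad|D^a(\Pi_{r_0}-P_0)(\zeta_0)|\lesssim r_0^{3-a}.
\end{equation}
Let $P_{i+1}$ be the second-order Taylor polynomial of $\Pi_{r_{i+1}}$ at $\zeta_0$. Summing \eqref{eq:coef} gives, for $j\le i+1$,
\[
|D^a(P_{i+1}-\Pi_{r_j})(\zeta_0)|\lesssim r_j^{3-a},\qquad|D^a(P_{i+1}-P_0)(\zeta_0)|\lesssim r_0^{3-a}.
\]
For $a\le2$ the first bound comes from summing from $j$ to $i$, and for $a\ge3$ from summing from $0$ to $j-1$. Together with \eqref{eq:poly} and \eqref{eq:top}, these bounds show that $P_{i+1}$ is $(K',r_{i+1})$-accurate and that $|P_{i+1}-P_0|\le K'r_0$, with $K'$ independent of $K$, $r_0$ and $i$. We fix $K$ larger than $K'$ and than the constant in \eqref{eq:top}. This closes the induction.

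A subsequence of $(P_i)$ converges to a polynomial $P_\infty$, which satisfies
\begin{equation}\label{eq:Pinf}
|P_\infty-P_0|\le\delta_1,\qquad\|\bar f_\e-P_\infty\|_{(r)}\le Kr^3\qquad\text{for all }r\in(0,1].
\end{equation}

\step4 Conclusion. Now $K$ and $r_0$ are fixed, and \eqref{eq:poly} and \eqref{eq:coef} hold at all radii $r_j$. By \eqref{eq:coef}, the terms of order $a\ge4$ in $\Pi_{r_j}$ have coefficients $O(r_j^{10/3-a})$, so they may be dropped from \eqref{eq:poly}. Thus, on every ball of radius $r\le r_0$ centered in $\mathcal K$, the function $\bar f_\e(0,\cdot)$ is within $O(r^{10/3})$ of a cubic polynomial, uniformly in $\e\le\bar\delta$. For bounded functions this property characterizes $C^{3,1/3}$, with a corresponding interior bound on the norm \cite{Cam64}.

Hence the functions $\bar f_\e(0,\cdot)$ are bounded in $C^{3,1/3}$ on a fixed neighborhood of $\mathcal S$. By Lemma~\ref{L:start}(i) they converge there in $C^3$ to $\bar f_0(0,\cdot)$. In view of \eqref{eq:unscale} and frame indifference, this proves (i).

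By (W2) and Jensen's inequality, $\CC_{\hom}(0)G\cdot G\ge2\alpha|\operatorname{sym}G|^2$, which is at least $\alpha|G|^2$ if $G$ has rank one. After decreasing $\bar\delta$, (ii) follows from (i).

For (iii), let $\mathcal S$ be the unit sphere of the symmetric matrices. The continuous function $w(E)=W_{\hom}(\Id+E)$ of symmetric $E$ is $C^3$ in a punctured ball, and $Dw(E)\to0$ and $D^2w(E)\to\CC_{\hom}(0)$ as $E\to0$. So $w$ is $C^2$ in the ball. It remains to write $W_{\hom}(F)=w(\sqrt{F^TF}-\Id)$.
\end{proof}

\section{Proof of the quantitative result: Theorem~\ref{T:2}}\label{S:6}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By frame indifference it suffices to treat $F=\Id+\e G_0$ with $G_0\in\mathcal K$. We may assume that $L$ is large. Take $P=P_\infty$ from \eqref{eq:Pinf}. Then $P(\zeta_0)=\bar f_\e(\zeta_0)$, and \eqref{eq:main} and \eqref{eq:Rconst} hold for all large $n$. Write $g=G_0+\nabla v$ and
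\[
f_L=\e^{-2}W_{\hom,L}(F)+\gamma N(G_0).
\]
For random variables, $Y\approx Y'$ will mean $\E|Y-Y'|\lesssim L^{-\beta}$.

\step1 The energy with Gaussian boundary data. Choose $n$ with $2^n\le L^{3/4}<2^{n+1}$, so that $s_n^{7/2}\le\rho_n^3\lesssim L^{-\beta}$. The dyadic cubes of side $2^n$ in $\Box_L$ cover all but a fraction $O(L^{-1/4})$ of it. Let $\varphi$ be an $L^{-1}$-minimizer for $\nu(\cdot,\y)$ on each of them, and let $\varphi=0$ on the rest. On that rest, the integrand of $I$ is bounded below by $-C_P(1+|\y|)^2$ for any competitor, and above by $C_P(1+|\y|)^p$ for $\varphi=0$. So \eqref{eq:main} and \eqref{eq:Rconst} give
\[
I(\Box_L,\y,\varphi)\approx\mu(\Box_L,\y)\approx c_P+\fint_{\Box_L}P(\y).
\]

\step2 Passing to affine boundary data. Let $\psi=v^\sharp$ on $\Box_L$. Since $\varphi-\psi\in-v+W_0^{1,p}$, \eqref{eq:affine} yields
\[
\mu(\Box_L,\y)\le f_L+\fint_{\Box_L}\sigma\cdot\nabla v\le I(\Box_L,\y,\varphi-\psi).
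\]
By \eqref{eq:kernel} and (P2), $\nabla\psi(x)$ is centered Gaussian with variance $O(t(x)^{-\beta})$. As $\beta p\le1$, we get $\E\fint|\nabla\psi|^p\lesssim L^{-\beta p/2}$. By \eqref{eq:coer}, $\E\fint|\e(g+\nabla\varphi)|^p\lesssim1$. H\"older's inequality shows that the last term in \eqref{eq:reflect} has expectation $O(L^{-\beta})$. Hence
\[
f_L\approx c_P+\fint_{\Box_L}\big(P(\y)-\sigma\cdot\nabla v\big).
\]

\step3 The quadratic remainder. The terms that are linear in $\nabla v$ cancel, so
\[
P(\y)-\sigma\cdot\nabla v=P(\zeta_0)+\partial_\xi P(\zeta_0)\cdot\omega+\mathcal B(\y-\zeta_0)
\]
for a quadratic form $\mathcal B$. Taking expectations gives $\E\mathcal B(\y-\zeta_0)=-c_P$. By Wick's formula, the spectral density of the centered field $\mathcal B(\y-\zeta_0)+c_P$ is $O(|\hat c|*|\hat c|)=O(|k|^{2\beta-d})$. Its average over $\Box_L$ therefore has variance $O(L^{-2\beta})$. Thus
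\[
f_L\approx\bar f_\e(\zeta_0)+\partial_\xi P(\zeta_0)\cdot\fint_{\Box_L}\omega.
\]
This is the claim, with $b(F)=\e^2\partial_\xi P(\zeta_0)$. Finally, \eqref{eq:Pinf} and Lemma~\ref{L:start}(i) imply $P_\infty\to P_0$ as $\e\to0$, which identifies the limit of $\e^{-2}b(F)$.
\end{proof}

\appendix
\section{The linearized problem}\label{S:A}

\begin{proof}[Proof of Lemma~\ref{L:start}]
Write $f_0=\frac12\mathbf aG\cdot G$ and $\bar f_0=\frac12\bar{\mathbf a}(\xi)G\cdot G$, where $\mathbf a\ge2\lambda$. In Steps 1--3 we take $\e=0$ and $P=P_0$. The infima may then be taken over $H^1$ and $H_0^1$.

\step1 Qualitative convergence. Let $g$ be a gradient and $\sigma$ a divergence-free field, both stationary and square integrable, with $\E\sigma=\bar{\mathbf a}\,\E g$. We show that the associated gap $\nu-\mu$ on $Q_n$ tends to zero in $L^1(\mathbb P)$.

Let $g^*$ be the stationary gradient with mean $\E g$ for which $\sigma^*=\mathbf ag^*$ is divergence free \cite{JKO94}. Then $\E\sigma^*=\E\sigma$. Write $g-g^*=\nabla v$. As a function of $u=v+\varphi$, the functional $I$ equals $\fint\frac12\mathbf a\nabla u\cdot\nabla u-(\sigma-\sigma^*)\cdot\nabla u$ up to a constant. Therefore
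\[
\nu-\mu\le C\inf_{u\in v+H_0^1}\fint_{Q_n}|\nabla u|^2+C\sup_{\fint|\nabla u|^2\le1}\Big|\fint_{Q_n}(\sigma-\sigma^*)\cdot\nabla u\Big|^2.
\]
Rescale to the unit cube. By the ergodic theorem, $\nabla v$ and $\sigma-\sigma^*$ converge weakly to zero, and their squared norms equidistribute. Normalize $u$ and $v$ to have mean zero, and let $\phi$ be a cut-off function that equals one on the boundary and is supported in a thin boundary layer. Test the infimum with $\phi v$. In the supremum, replace $u$ by $\phi u$, which does not change the integral. By Rellich's theorem the terms containing $\nabla\phi$ vanish in the limit. The remaining terms are bounded by a multiple of the volume of the layer. This gives almost sure convergence, and convergence in $L^1$ follows by domination by ergodic averages.

Now define
\[
u_n=\sup_{G_0\in\mathcal K,\ |G|\le1}\E J(Q_n,\y+(0,G)).
\]
The expectation is a quadratic form in $(G_0,G)$. So $u_n$ decreases to zero, and the supremum over $|G|\le1+1/\lambda$ is $O(u_n)$.

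\step2 The mean gradient. Let $|G|\le1$ and $\y_G=\y+(0,G)$. We claim that
\begin{equation}\label{eq:Xlin}
\|X_e(Q_n,\y_G)\|_2\lesssim u_{n^*}+|G|\rho_n+\rho_n^2.
\end{equation}
Since $\cR$ is quadratic along $\hat e$, \eqref{eq:tilt} gives $X_e(y)=\frac12(\cR(y-\hat e)-\cR(y+\hat e))$. In particular $X_e$ is tame. By \eqref{eq:add}, Lemma~\ref{L:av} and \eqref{eq:qi},
\[
\|X_e(Q_n,\y_G)-\av_{n^*,n}X_e(\cdot,\y_G)\|_2\le\sum_\pm\|\av_{n^*,n}J(\cdot,\y_G\pm\hat e)\|_2\lesssim u_{n^*}+s_n^{10}.
\]
Let $\zeta=(\xi,G')$ with $|\zeta|\le\rho_n$. By \eqref{eq:meanR} and \eqref{eq:qi}, up to an error $O(u_{n^*}+s_n^{10})$, the mean $\E X_e(Q_{n^*},\y_G+\zeta)$ equals
\[
-A^{-1}e\cdot\Big[(\bar{\mathbf a}(\xi)-\bar{\mathbf a}(0))(G+G')+(\bar{\mathbf a}(\xi)-\bar{\mathbf a}(0)-D\bar{\mathbf a}(0)\xi)G_0\Big].
\]
This is $O(|G|\rho_n+\rho_n^2)$, so Lemma~\ref{L:av} gives \eqref{eq:Xlin}.

\step3 The rate. By \eqref{eq:beta0} and induction, every nonnegative sequence satisfies
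\begin{equation}\label{eq:elem}
a_{n+1}\le\vartheta\sum_{i=0}^nw_{n-i}a_i+O(2^{-bn})\ \text{ with }0<b\le2\beta\quad\Longrightarrow\quad a_n=O(2^{-bn}).
\end{equation}
Uniform convexity gives $J(Q,y;q)\le J(Q,y)+q\cdot\partial_qJ(Q,y;0)+\frac1{4\lambda}|q|^2$, hence $H\le J+\sum_eX_e^2$. Lemma~\ref{L:contract} and \eqref{eq:Xlin} then yield
\begin{equation}\label{eq:urec}
u_{n+1}\le\vartheta\sum_{i=0}^nw_{n-i}u_i+O\big(u_{\lceil3n/4\rceil}^2+\rho_n^2\big).
\end{equation}

We first obtain some algebraic rate. Let $n_1$ be large and $\delta=u_{n_1}+\rho_{n_1}$. We claim that $u_n\le4\delta2^{-n/n_1}$ for $n\ge n_1$. For $n\le2n_1$ this follows from monotonicity. Let $n\ge2n_1$ and assume the claim up to $n$. By \eqref{eq:beta0}, the terms with $i\ge n_1$ in \eqref{eq:urec} contribute at most $4\vartheta_1\delta2^{-(n+1)/n_1}$. All other terms are $O(\delta^22^{-n/n_1})$, because $2^{-n/4}\le\rho_n^2\le\rho_{n_1}^2\rho_n$. As $\delta$ is small for large $n_1$, the claim follows.

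By \eqref{eq:elem} and \eqref{eq:urec}, a bound $u_n\lesssim2^{-bn}$ improves to one with exponent $\min\{3b/2,(1-\theta)\beta\}$. After finitely many steps we reach $u_n\lesssim\rho_n^2$.

Now take $G=0$ in \eqref{eq:Xlin}. Since $4(1-\theta)(1-2\theta)>15/4$, we get $\E X_e^2(Q_n,\y)\lesssim s_n^{15/4}$. Lemma~\ref{L:contract}, the bound $H\le J+\sum_eX_e^2$ and \eqref{eq:elem} give
\begin{equation}\label{eq:linrate}
\sH_n\lesssim s_n^{15/4}\qquad\text{for }\e=0,\ P=P_0.
\end{equation}

\step4 Small positive $\e$. We use the truncation argument of \cite{MN11,GN11}. Fix a cube and bounded data $\xi,g,\sigma$. Smooth test functions show that $\nu$ is upper semicontinuous at $\e=0$. The infimum defining $\mu$ and the infimum in \eqref{eq:Hvar} are lower semicontinuous at $\e=0$. Indeed, almost minimizers have gradients bounded in $L^2$, so $G_\e=g+\nabla\varphi_\e$ converges weakly along a subsequence. The truncations $G_\e'=G_\e\mathbf 1_{|G_\e|\le\e^{-1/2}}$ have the same weak limit. By (W4) and \eqref{eq:growth}, $f_\e(G_\e)\ge(1-C\e^{1/2})f_0(G'_\e)$, and $f_0$ is convex. By Fatou's lemma these semicontinuity properties pass to expectations.

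Apply this with parameter field $\omega+\xi$ and constant data $g=G$, $\sigma=\bar{\mathbf a}(\xi)G$. Then $\E\mu(Q_n)\le\bar f_\e(\xi,G)\le\E\nu(Q_n)$ for all $\e$, and at $\e=0$ the gap tends to zero by Step 1. So $\bar f_\e\to\bar f_0$ pointwise. The convergence is locally uniform by \eqref{eq:lip}, which proves (i).

For fixed $n$, the proof of tameness shows that $H(Q_n)$ is locally Lipschitz in $(g,\sigma)\in L^\infty(Q_n)$, uniformly in $\e$. These Gaussian fields depend continuously on $(G_0,P)$ in every $L^r(\mathbb P;L^\infty(Q_n))$ with $r<\infty$. Hence $\sH_n$ is continuous in $(G_0,P)$ uniformly in $\e$, and it is upper semicontinuous at $\e=0$. For large $n_0$, \eqref{eq:linrate} gives $\sH_n\le\frac12s_n^{7/2}$ for $n\ge n_0$, $\e=0$ and $P=P_0$. Part (ii) follows by compactness of $\mathcal K$.
\end{proof}

\end{document}
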